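\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\n}[1]{\left\|{#1}\right\|}
\newcommand{\tn}[1]{\left|\kern-.9pt\left|\kern-.9pt\left|{#1}\right|\kern-.9pt\right|\kern-.9pt\right|}
\newcommand{\set}[2]{\left\{{#1}\;:\;{#2}\right\}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\covM}{\operatorname{cov}(\mathcal{M})}

\begin{document}
\title[Nowhere differentiable norms on WLD spaces]{Nowhere G\^ateaux differentiable norms on weakly Lindel\"of determined spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct a compact space $K$ such that $C(K)$ is weakly Lindel\"of determined (WLD) and has an equivalent norm that is nowhere G\^ateaux differentiable. Thus a WLD space need not be a G\^ateaux differentiability space. The example has density $\cont$, and we show that there is none of density less than $\covM$. We also obtain WLD G\^ateaux differentiability spaces that are not weak Asplund.
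\end{abstract}
\maketitle

\section{Introduction}\label{intro}

We work with real Banach spaces throughout, and compact spaces are Hausdorff. By a theorem of Mazur, a continuous convex function on a separable Banach space is G\^ateaux differentiable at every point of some dense $G_\delta$ set \cite[Theorem 1.20]{phelps}. Much work has gone into finding out how far this extends to non-separable spaces; an account is given in \cite{fabian}. Two classes of spaces are central to the subject.

\begin{defn}[{\cite{asplund,lp}}]
A Banach space $X$ is \emph{weak Asplund} if every continuous convex function on $X$ is G\^ateaux differentiable at the points of a dense $G_\delta$ set. It is a \emph{G\^ateaux differentiability space} (GDS) if every such function is G\^ateaux differentiable at the points of a dense set.
\end{defn}

Larman and Phelps \cite{lp} asked whether these classes coincide, and Moors and Somasundaram \cite{ms} showed that they do not. One of the main positive results of the theory is the following, which covers all subspaces of weakly compactly generated spaces.

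\begin{thm}[{\cite{asplund,mercourakis}}]\label{thm_wcd}
Every weakly countably determined Banach space is weak Asplund.
\end{thm}

The weakly countably determined spaces lie inside a larger class, which retains most of their linear structure.

\begin{defn}[{\cite{am}}]\label{defn_wld}
A Banach space $X$ is \emph{weakly Lindel\"of determined} (WLD) if it has a linearly dense family $(e_\gamma)_{\gamma\in\Gamma}$ such that $\set{\gamma\in\Gamma}{f(e_\gamma)\neq0}$ is countable for every $f\in X^*$.
\end{defn}

Equivalently, $(B_{X^*},w^*)$ is \emph{Corson compact}, that is, homeomorphic to a compact set of countably supported elements of some product $\R^\Gamma$. Argyros and Mercourakis used a tree of Todor\v{c}evi\'c \cite{todorcevic:81} to show that Theorem \ref{thm_wcd} does not extend to this class.

\begin{thm}[{\cite{am}}]\label{thm_am}
There is a WLD space with an unconditional basis that is not weak Asplund.
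\end{thm}

This leaves the question of whether every WLD space is at least a GDS, which as far as we know has remained open. There is some evidence in favour. The standard examples of spaces that are not GDS, $\ell_1(\omega_1)$ and $\ell_\infty$, are not WLD. Also, the $G_\delta$ points of a Corson compact space $K$ are dense in $K$ (see \cite{kalenda}), so the supremum norm of $C(K)$ is always G\^ateaux differentiable on a dense set. Nevertheless, our main result gives a negative answer in ZFC.

\begin{thm}\label{main_thm}
There is a WLD space $X$ of density $\cont$ having an equivalent norm that is G\^ateaux differentiable at no point. Moreover, $X$ can be chosen to have any one of the following properties.
\begin{enumerate}
\item $X=C(K)$ for a Corson compact space $K$;
\item $X$ has an unconditional basis;
\item $X$ contains no isomorphic copy of $\ell_1$.
\end{enumerate}
\end{thm}

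The dual ball of such a norm is a Corson compact convex set with no $w^*$-exposed points. Properties (2) and (3) cannot hold together here, because a space having both is Asplund. The work lies in (1), from which the other two examples are derived. Earlier examples of WLD spaces without copies of $\ell_1$ can be found in \cite{argyros}.

Under Martin's axiom, the density in Theorem \ref{main_thm} is the least possible. Let $\covM$ denote the least number of meagre sets needed to cover $\R$. Then $\omega_1\leqslant\covM\leqslant\cont$, and Martin's axiom implies $\covM=\cont$ (see \cite{bj}).

\begin{thm}\label{thm_small}
Every WLD space of density less than $\covM$ is a GDS.
\end{thm}

It follows that the statement `every WLD space of density $\omega_1$ is a GDS' is independent of ZFC. It fails under the continuum hypothesis, and holds under Martin's axiom with $\cont>\omega_1$.

Our last result shows that a new example really is needed for Theorem \ref{main_thm}, since the spaces associated with Todor\v{c}evi\'c's tree turn out to be GDS.

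\begin{thm}\label{thm_gds}
There is a WLD space that is a GDS but is not weak Asplund. It can be chosen to be of the form $C(K)$, or to have an unconditional basis.
\end{thm}

Let us compare Theorem \ref{thm_gds} with earlier work. That the spaces in question are not weak Asplund is not new: see \cite{am} for the space with an unconditional basis, and \cite{ck,todorcevic:81} for the $C(K)$ space. What we add is that they are GDS. The example of Moors and Somasundaram is the space of continuous functions on a separable non-metrizable compact line, and so is not WLD. Theorems \ref{main_thm} and \ref{thm_gds} show together that the weak Asplund spaces, the GDS and all Banach spaces remain three different classes when intersected with the class of WLD spaces.

Section \ref{sect_prelim} collects what we need about subdifferentials and about spaces built on trees. Theorems \ref{main_thm}, \ref{thm_small} and \ref{thm_gds} are proved in Sections \ref{sect_main}, \ref{sect_small} and \ref{sect_gds}, respectively.

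\section{Subdifferentials and trees}\label{sect_prelim}

Let $\varphi$ be a continuous convex function on a Banach space $X$. Its subdifferential at $x$ is
\[
\partial\varphi(x) \;=\; \set{f\in X^*}{f(y-x)\leqslant\varphi(y)-\varphi(x)\text{ for all }y\in X},
\]
and we write $\partial\varphi(U)=\bigcup_{x\in U}\partial\varphi(x)$. We use the following facts from \cite[Sections 1 and 2]{phelps}. The set $\partial\varphi(x)$ is non-empty, and is a singleton if and only if $\varphi$ is G\^ateaux differentiable at $x$. The map $\partial\varphi$ is locally bounded. It is monotone, meaning that $(f-g)(x-y)\geqslant0$ whenever $f\in\partial\varphi(x)$ and $g\in\partial\varphi(y)$. Finally, it is upper semicontinuous, meaning that $\set{x}{\partial\varphi(x)\subseteq W}$ is open whenever $W\subseteq X^*$ is $w^*$-open. The next lemma is a standard consequence.

\begin{lem}\label{lem_lock}
Let $U\subseteq X$ be open, $x\in U$, $f\in\partial\varphi(x)$, $z\in X$ and $a\in\R$. If $f(z)>a$, then there is an open set $U'\subseteq U$, meeting $x+\R z$, such that $g(z)>a$ for all $g\in\partial\varphi(U')$. The same holds with $|f(z)|$ and $|g(z)|$ in place of $f(z)$ and $g(z)$.
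\end{lem}

\begin{proof}
Take $s>0$ such that $x+sz\in U$. By monotonicity, $g(z)\geqslant f(z)>a$ for all $g\in\partial\varphi(x+sz)$. Upper semicontinuity now gives a suitable neighbourhood $U'$ of $x+sz$. For the last assertion, replace $z$ by $-z$ if necessary.
\end{proof}

By a \emph{tree} we mean a partially ordered set $(T,\preccurlyeq)$ with a least element, called the root, in which the predecessors of each element are well-ordered. An \emph{antichain} is a set of pairwise incomparable elements. A \emph{path} is a non-empty chain that contains all predecessors of each of its elements. The set $P(T)$ of all paths is closed in $\{0,1\}^T$, and hence compact. If $T$ has no uncountable chains then $P(T)$ is Corson compact; this construction comes from \cite{todorcevic:81}.

Given $t\in T$, let $h_t\in C(P(T))$ be the indicator function of the clopen set $\set{u\in P(T)}{t\in u}$. We have $h_sh_t=h_t$ if $s\preccurlyeq t$, and $h_sh_t=0$ if $s$ and $t$ are incomparable. The root gives the constant function $1$. So $(h_t)_{t\in T}$ is linearly dense in $C(P(T))$, by the Stone--Weierstrass Theorem.

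Following \cite{am}, let $E(T)$ be the completion of the space of finitely supported functions on $T$ in the norm
\[
\n{x} \;=\; \sup_{u\in P(T)}\sum_{t\in u}|x(t)|.
\]
The unit vectors $e_t$ form an unconditional basis of $E(T)$. When $X=C(P(T))$, we shall also write $e_t$ for $h_t$. Then, in both cases $X=C(P(T))$ and $X=E(T)$, there is an operator
\begin{equation}\label{eqn_S}
S:X\to C(P(T)),\qquad Se_t=h_t,\qquad \n{S}=1,
\end{equation}
and it has dense range. A path meets an antichain at most once, so in both cases $\n{\sum_{t\in F}\pm e_t}\leqslant1$ for every finite antichain $F$ and all choices of signs. Therefore
\begin{equation}\label{eqn_antichain}
\sum_{t\in F}|f(e_t)| \;\leqslant\; \n{f}\qquad\text{for all }f\in X^*\text{ and all antichains }F.
\end{equation}

\begin{lem}\label{lem_wld}
Suppose that $T$ has no uncountable chains, and let $X$ be $C(P(T))$ or $E(T)$. Then $\set{t\in T}{f(e_t)\neq0}$ is countable for every $f\in X^*$. In particular, $X$ is WLD.
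\end{lem}

\begin{proof}
It suffices to show that $Q=\set{t\in T}{|f(e_t)|>\varepsilon}$ is countable for each $\varepsilon>0$. By \eqref{eqn_antichain}, $Q$ contains a finite antichain $\{t_1,\dots,t_n\}$ of largest possible size. Every element of $Q$ is comparable with some $t_i$. Two elements of $Q$ above $t_i$ must be comparable, as otherwise they could replace $t_i$ to give a larger antichain. Hence $Q$ is a union of $n$ chains.
\end{proof}

\section{The proof of Theorem \ref{main_thm}}\label{sect_main}

We use a version of Kurepa's tree of well-ordered sets of reals (see \cite{todorcevic:84}), in which each step can be taken in $\omega_1$ different ways. Let $T$ be the set of all functions $t$ with values in $\omega_1$ whose domain is a subset of $[0,1]$ that is well-ordered by the usual order, and is either empty or has a greatest element. Write $s\preccurlyeq t$ if $s$ is the restriction of $t$ to an initial segment of its domain. Let $r(t)$ be the greatest element of the domain of $t$, with $r(\varnothing)=-1$.

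The function $r$ is strictly increasing on $T$. Well-ordered sets of reals are countable, so $T$ has no uncountable chains and has cardinality $\cont$. Set $K=P(T)$. By Lemma \ref{lem_wld}, $C(K)$ is WLD. Its density is $\cont$, because the functions $h_t$ are linearly dense and are at distance $1$ from each other.

The tree has the following extension property.

\begin{lem}\label{lem_extend}
Let $v\in K$ and $\theta\in[0,1]$, and suppose that $r(s)<\theta$ for all $s\in v$. Then there are uncountably many $t\in T$ such that $r(t)=\theta$ and $v\cup\{t\}\in K$.
\end{lem}

\begin{proof}
The union of the functions in $v$ is a function whose domain is a well-ordered subset of $[0,\theta)$. Extend it by assigning any value $\xi<\omega_1$ to $\theta$. The result is an element $t$ of $T$, and its strict predecessors are exactly the elements of $v$.
\end{proof}

Given $u\in K$, $\rho\in[-1,1]$ and $\theta\in[0,1]$, define the paths
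\[
u_\rho \;=\; \set{t\in u}{r(t)\leqslant\rho}\qquad\text{and}\qquad u_{\theta-} \;=\; \set{t\in u}{r(t)<\theta}.
\]
The set
\[
D \;=\; \set{(u,\theta)\in K\times[0,1]}{r(t)\leqslant\theta\text{ for all }t\in u}
\]
is closed in $K\times[0,1]$, and hence compact. For $h\in C(K)$ and $(u,\theta)\in D$, put
\begin{equation}\label{eqn_R}
Rh(u,\theta) \;=\; (1-\theta)\left(h(u)+\int_0^1h(u_{\theta-\tau^2})\,d\tau\right).
\end{equation}
The integral exists because $\rho\mapsto h(u_\rho)$ is a step function when $h=h_t$, and so is a uniform limit of step functions in general. Clearly $R$ is linear and $|Rh|\leqslant2\n{h}$. Direct calculation gives
\begin{equation}\label{eqn_Rht}
Rh_t(u,\theta) \;=\;
\begin{cases}
2(1-\theta) & \text{if }t=\varnothing,\\
(1-\theta)\big(1+\sqrt{|\theta-r(t)|}\big)h_t(u) & \text{otherwise.}
\end{cases}
\end{equation}
These functions are continuous on $D$. Thus $R$ is a bounded operator from $C(K)$ into $C(D)$, and
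\[
p(h) \;=\; \max_{(u,\theta)\in D}|Rh(u,\theta)|
\]
defines a continuous seminorm on $C(K)$.

The purpose of the integral in \eqref{eqn_R} is to turn a jump of $h$ at the top of a path into an infinite slope in $\theta$. The general idea of playing jumps against a real parameter goes back to Talagrand's work on the double arrow space \cite{talagrand}.

\begin{lem}\label{lem_slope}
Let $h\in C(K)$ and $(u,\theta)\in D$, with $\theta<1$. Then
\begin{equation}\label{eqn_slope}
\lim_{\eta\to0+}\frac{Rh(u,\theta+\eta)-Rh(u,\theta)}{\sqrt\eta} \;=\; (1-\theta)\big(h(u)-h(u_{\theta-})\big).
\end{equation}
\end{lem}

\begin{proof}
First let $h=h_t$. By \eqref{eqn_Rht}, both sides of \eqref{eqn_slope} equal $1-\theta$ if $t\in u$ and $r(t)=\theta$, and both vanish otherwise. Since the $h_t$ are linearly dense, it remains to show that the quotients in \eqref{eqn_slope} are bounded by a fixed multiple of $\n{h}$.

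Define $k(\sigma)=1/(2\sqrt\sigma)$ for $0<\sigma\leqslant1$, and $k(\sigma)=0$ for all other real $\sigma$. For $\theta'\in[0,1]$, a change of variable gives
\[
I(\theta') \;:=\; \int_0^1h(u_{\theta'-\tau^2})\,d\tau \;=\; \int_{-1}^1h(u_\rho)k(\theta'-\rho)\,d\rho.
\]
Let $0<\eta\leqslant1-\theta$. As $k$ is non-increasing on $(0,\infty)$,
\[
\int_\R|k(\sigma+\eta)-k(\sigma)|\,d\sigma \;=\; 2\int_0^\eta k(\sigma)\,d\sigma \;=\; 2\sqrt\eta,
\]
and so $|I(\theta+\eta)-I(\theta)|\leqslant2\sqrt\eta\n{h}$. Now
\[
Rh(u,\theta+\eta)-Rh(u,\theta) \;=\; (1-\theta-\eta)\big(I(\theta+\eta)-I(\theta)\big)-\eta\big(h(u)+I(\theta)\big),
\]
which has modulus at most $4\sqrt\eta\n{h}$.
\end{proof}

\begin{prop}\label{prop_p}
For every $h\in C(K)$, the set $\partial p(h)$ has more than one element.
\end{prop}

\begin{proof}
Given $(u,\theta)\in D$, let $m_{u,\theta}\in C(K)^*$ be the functional $g\mapsto Rg(u,\theta)$. If $Rh(u,\theta)=p(h)$ then $m_{u,\theta}\in\partial p(h)$. If $p(h)=0$ then $\partial p(h)$ contains all the functionals $m_{u,\theta}$, and we are done. So assume $p(h)>0$. Since $\partial p(-h)=-\partial p(h)$, we can also assume that there is $(u,\theta)\in D$ satisfying $Rh(u,\theta)=p(h)$. Then $\theta<1$.

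Set $v=u_{\theta-}$. For $0<\eta\leqslant1-\theta$ we have $(u,\theta+\eta)\in D$, and therefore $Rh(u,\theta+\eta)\leqslant Rh(u,\theta)$. Lemma \ref{lem_slope} yields $h(u)\leqslant h(v)$. As $u_\rho=v_\rho$ whenever $\rho<\theta$, it follows from \eqref{eqn_R} that
\[
Rh(v,\theta)-Rh(u,\theta) \;=\; (1-\theta)\big(h(v)-h(u)\big) \;\geqslant\; 0.
\]
Hence $Rh(v,\theta)=p(h)$.

Choose a countable set $F\subseteq T$ such that $h$ lies in the closed linear span of $\set{h_s}{s\in F}$. By Lemma \ref{lem_extend}, there is $t\notin F$ such that $r(t)=\theta$ and $w:=v\cup\{t\}\in K$. We have $h_s(w)=h_s(v)$ for all $s\in F$, so $h(w)=h(v)$. Moreover $(w,\theta)\in D$, and $w_\rho=v_\rho$ whenever $\rho<\theta$. Thus $Rh(w,\theta)=Rh(v,\theta)=p(h)$, and both $m_{v,\theta}$ and $m_{w,\theta}$ belong to $\partial p(h)$. They are distinct, because $m_{v,\theta}(h_t)=0$ and $m_{w,\theta}(h_t)=1-\theta$.
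\end{proof}

For Theorem \ref{main_thm} (3) we need two known results. Call a subset of a Banach space \emph{weakly precompact} if each sequence in it has a weakly Cauchy subsequence. First, the absolutely convex hull of a weakly precompact set is weakly precompact \cite[p.~377]{rosenthal}. Second, if $W$ is a bounded absolutely convex subset of a Banach space $Z$, then by \cite[Lemma 1]{dfjp} there are a Banach space $Y$ and an operator $j:Y\to Z$ such that $j^{**}$ is injective and
\begin{equation}\label{eqn_dfjp}
W \;\subseteq\; j(B_Y) \;\subseteq\; 2^nW+2^{-n}B_Z\qquad\text{for all }n\in\N.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main_thm}]
Let $X$ be any Banach space admitting an operator $S:X\to C(K)$ with dense range. Then
\[
\tn{x} \;=\; \n{x}+p(Sx)
\]
is an equivalent norm on $X$. Fix $x\in X$ and an element $f$ of the subdifferential of the original norm at $x$. The subdifferential of $\tn{\cdot}$ at $x$ contains $f+S^*m$ for every $m\in\partial p(Sx)$. Since $S^*$ is injective, Proposition \ref{prop_p} shows that $\tn{\cdot}$ is not G\^ateaux differentiable at $x$. Note also that the density of $X$ is at least $\cont$.

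By \eqref{eqn_S} and Lemma \ref{lem_wld}, we obtain (1) by taking $X=C(K)$, and (2) by taking $X=E(T)$.

To obtain (3), we first observe that $\set{h_t}{t\in T}$ is weakly precompact. Indeed, by Ramsey's Theorem, a sequence of distinct elements of $T$ has a subsequence $(t_n)$ that is either increasing or an antichain. In the first case $(h_{t_n})$ decreases pointwise, and in the second it tends to $0$ pointwise. Either way it is weakly Cauchy, by dominated convergence.

Let $W$ be the absolutely convex hull of $\set{h_t}{t\in T}$ in $Z=C(K)$, and take $Y$ and $j$ as above. Since $W$ is weakly precompact, \eqref{eqn_dfjp} and a diagonal argument show that $j(B_Y)$ is weakly precompact. Because $j^{**}$ is injective, $j^*(Z^*)$ is norm dense in $Y^*$. Hence a bounded sequence $(y_n)$ in $Y$ is weakly Cauchy whenever $(jy_n)$ is. It follows that $B_Y$ is weakly precompact, so $Y$ contains no copy of $\ell_1$.

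Let $X$ be the closed linear span in $Y$ of the vectors $y_t=j^{-1}h_t$, $t\in T$. The restriction of $j$ to $X$ has dense range. Each $f\in X^*$ is a norm limit of restrictions of functionals $j^*\mu_n$, with $\mu_n\in C(K)^*$. By Lemma \ref{lem_wld}, each $\mu_n$ vanishes at all but countably many $h_t$. Thus $f$ vanishes at all but countably many $y_t$, and $X$ is WLD. In all three cases $X$ has a linearly dense family indexed by $T$, so its density is exactly $\cont$.
\end{proof}

\section{The proof of Theorem \ref{thm_small}}\label{sect_small}

We reduce the problem to a separable subspace, on which differentiability in any single direction of the whole space is a generic property. Recall that a non-empty Polish space without isolated points cannot be covered by fewer than $\covM$ meagre sets (see \cite{bj}).

\begin{proof}[Proof of Theorem \ref{thm_small}]
Let $X\neq\{0\}$ be a WLD space of density less than $\covM$, and let $(e_\gamma)_{\gamma\in\Gamma}$ be as in Definition \ref{defn_wld}. After passing to a linearly dense subfamily, we can assume that $|\Gamma|<\covM$. Given $\Lambda\subseteq\Gamma$, let $X_\Lambda$ be the closed linear span of $\set{e_\gamma}{\gamma\in\Lambda}$.

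Let $\varphi$ be a continuous convex function on $X$ and let $U_0\subseteq X$ be non-empty and open. We must find a point of G\^ateaux differentiability in $U_0$. By shrinking $U_0$, we can assume that $\partial\varphi(U_0)\subseteq LB_{X^*}$ for some $L>0$. Fix a countable set $\Lambda_0\subseteq\Gamma$ such that $X_{\Lambda_0}$ is non-zero and meets $U_0$. Given $\gamma\in\Gamma$ and $k\in\N$, put
\[
D_{\gamma,k} \;=\; \set{x\in U_0}{|f(e_\gamma)|\geqslant1/k\text{ for some }f\in\partial\varphi(x)}.
\]
By upper semicontinuity, these sets are relatively closed in $U_0$.

We claim that there is a countable set $\Lambda$, with $\Lambda_0\subseteq\Lambda\subseteq\Gamma$, such that $D_{\gamma,k}\cap X_\Lambda$ is nowhere dense in $X_\Lambda$ whenever $\gamma\in\Gamma\setminus\Lambda$ and $k\in\N$.

Suppose not. We define countable sets $\Lambda_\alpha$, $\alpha<\omega_1$, by recursion. Given $\Lambda_\alpha$, the failure of the claim provides $\gamma_\alpha\in\Gamma\setminus\Lambda_\alpha$, $k_\alpha\in\N$ and an open ball $B_\alpha\subseteq U_0$ such that
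\begin{equation}\label{eqn_ball}
B_\alpha\cap X_{\Lambda_\alpha} \;\subseteq\; D_{\gamma_\alpha,k_\alpha}.
\end{equation}
We can arrange that $B_\alpha$ has rational radius, and that its centre is a finite rational combination of vectors $e_\gamma$, $\gamma\in\Lambda_\alpha$. Set $\Lambda_{\alpha+1}=\Lambda_\alpha\cup\{\gamma_\alpha\}$, and take unions at limit stages.

If $\alpha$ is a limit ordinal, then the centre of $B_\alpha$ involves only indices from $\Lambda_{\alpha'}$, for some $\alpha'<\alpha$. By the Pressing Down Lemma, $\alpha'$ is the same for uncountably many $\alpha$. For a fixed $\alpha'$ there are only countably many possible balls. So there are an uncountable set $J\subseteq\omega_1$, a ball $B$ and $k\in\N$ such that $B_\alpha=B$ and $k_\alpha=k$ for all $\alpha\in J$. Consider the $w^*$-compact sets
\[
C_\alpha \;=\; \set{g\in LB_{X^*}}{|g(e_{\gamma_\alpha})|\geqslant1/(2k)},\qquad\alpha\in J.
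\]

Let $\alpha_1<\dots<\alpha_n$ belong to $J$, and set $W_0=B$. Suppose that $W_{i-1}\subseteq B$ is open and contains a point $x$ of $X_{\Lambda_{\alpha_i}}$, as is the case when $i=1$. By \eqref{eqn_ball}, some $f\in\partial\varphi(x)$ satisfies $|f(e_{\gamma_{\alpha_i}})|>1/(2k)$. Lemma \ref{lem_lock} gives an open set $W_i\subseteq W_{i-1}$ that meets $x+\R e_{\gamma_{\alpha_i}}$ and satisfies $\partial\varphi(W_i)\subseteq C_{\alpha_i}$. If $i<n$, then this line lies in $X_{\Lambda_{\alpha_{i+1}}}$, so the construction can continue. At the end,
\[
\varnothing \;\neq\; \partial\varphi(W_n) \;\subseteq\; C_{\alpha_1}\cap\dots\cap C_{\alpha_n}.
\]
By compactness, some $g$ belongs to $C_\alpha$ for every $\alpha\in J$. The $\gamma_\alpha$ are distinct, so this contradicts the choice of $(e_\gamma)_{\gamma\in\Gamma}$. The claim is proved.

Take $\Lambda$ as in the claim. By Mazur's Theorem, the restriction of $\varphi$ to $X_\Lambda$ is G\^ateaux differentiable outside a meagre subset of $X_\Lambda$. As $|\Gamma|<\covM$, there is a point $x\in X_\Lambda\cap U_0$ at which this restriction is differentiable, and which lies in none of the sets $D_{\gamma,k}$, $\gamma\in\Gamma\setminus\Lambda$, $k\in\N$. All elements of $\partial\varphi(x)$ agree on $X_\Lambda$ and vanish at $e_\gamma$ for $\gamma\in\Gamma\setminus\Lambda$. Hence $\partial\varphi(x)$ is a singleton.
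\end{proof}

\section{The proof of Theorem \ref{thm_gds}}\label{sect_gds}

Fix $A\subseteq\omega_1\setminus\{0\}$ such that both $A$ and $\omega_1\setminus A$ are stationary. Todor\v{c}evi\'c's tree $T_A$ consists of the compact subsets of $A$, where $s\preccurlyeq t$ means that $s$ is an initial segment of $t$ \cite{todorcevic:81}. We adopt the convention that $\max\varnothing=0$. The union of an uncountable chain in $T_A$ would be a closed unbounded subset of $A$, so there are no such chains. By Lemma \ref{lem_wld}, $C(P(T_A))$ and $E(T_A)$ are WLD.

Both halves of the proof rest on the following standard closing-off argument, applied once to $\omega_1\setminus A$ and once to $A$.

\begin{lem}\label{lem_closing}
Let $\Sigma\subseteq\omega_1$ be stationary and let $U_0$ be a non-empty open subset of a Banach space. Suppose that, to each non-empty open $U\subseteq U_0$, each $\alpha<\omega_1$ and each $k\in\N$, we assign an ordinal $b(U,\alpha,k)<\omega_1$ and a non-empty open set $G(U,\alpha,k)$, of diameter at most $1/k$, whose closure lies in $U$. Then there are a limit ordinal $\delta\in\Sigma$ and an enumeration $(\alpha_n,k_n)_{n\geqslant1}$ of $\delta\times\N$ such that the sets $U_n=G(U_{n-1},\alpha_n,k_n)$ satisfy
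\[
b(U_{n-1},\alpha_n,k_n) \;<\; \delta\qquad\text{for all }n\geqslant1,
\]
and have exactly one point in common.
\end{lem}

\begin{proof}
Given $\gamma<\omega_1$, let $\mathscr{U}_\gamma$ be the smallest family that contains $U_0$ and is closed under the maps $G(\cdot,\alpha,k)$, $\alpha<\gamma$, $k\in\N$. It is countable, so there is $c(\gamma)<\omega_1$ such that $b(U,\alpha,k)<c(\gamma)$ whenever $U\in\mathscr{U}_\gamma$, $\alpha<\gamma$ and $k\in\N$. The limit ordinals $\delta$ satisfying $c(\gamma)\leqslant\delta$ for all $\gamma<\delta$ form a closed unbounded set. Take such a $\delta$ in $\Sigma$, and any enumeration of $\delta\times\N$. For each $n$, there is $\gamma<\delta$ such that $U_{n-1}\in\mathscr{U}_\gamma$ and $\alpha_n<\gamma$, which gives the inequality. The last assertion follows by completeness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_gds}]
Let $X$ be $C(P(T_A))$ or $E(T_A)$. We begin by showing that $X$ is a GDS. Let $\varphi$ be a continuous convex function on $X$, and let $U_0$ be a non-empty open set such that $\partial\varphi(U_0)\subseteq LB_{X^*}$ for some $L>0$.

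We claim that, given a non-empty open set $U\subseteq U_0$, $\alpha<\omega_1$ and $k\in\N$, there are a non-empty open set $U'\subseteq U$ and a countable ordinal $\beta>\alpha$ such that, for all $f,g\in\partial\varphi(U')$ and $t\in T_A$,
\begin{enumerate}
\item[(a)] $|f(e_t)-g(e_t)|\leqslant2/k$ if $\max t=\alpha$, and
\item[(b)] $|f(e_t)|\leqslant1/k$ if $t\cap(\alpha,\beta]=\varnothing$ and $\max t>\beta$.
\end{enumerate}

Say that $t$ is \emph{large} on a non-empty open set $V\subseteq U_0$ if $|g(e_t)|>1/k$ for all $g\in\partial\varphi(V)$. By \eqref{eqn_antichain}, at most $kL$ elements of an antichain can be large on $V$. By Lemma \ref{lem_lock}, if $|f(e_t)|>1/k$ for some $f\in\partial\varphi(V)$, then $t$ is large on a non-empty open subset of $V$.

The set of $t$ satisfying $\max t=\alpha$ is an antichain. Choose a non-empty open set $V\subseteq U$ on which as many of its elements as possible are large, and let $F$ be the finite set of these elements. If $\max t=\alpha$ and $t\notin F$, then $|f(e_t)|\leqslant1/k$ for all $f\in\partial\varphi(V)$. For each $t\in F$ in turn, shrink $V$ by applying Lemma \ref{lem_lock} with $z=e_t$ and $a=\sup\set{f(e_t)}{f\in\partial\varphi(V)}-1/k$. After this, (a) holds on $V$.

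Suppose that (b) fails for every non-empty open $U'\subseteq V$ and every countable $\beta>\alpha$. Starting with $\beta_1=\alpha+1$, we can then choose non-empty open sets $V\supseteq V_1\supseteq V_2\supseteq\dots$ and elements $t_n$ such that $t_n$ is large on $V_n$,
\[
t_n\cap(\alpha,\beta_n] \;=\; \varnothing\qquad\text{and}\qquad\beta_{n+1} \;:=\; \max t_n \;>\; \beta_n.
\]
If $m<n$, then $\max t_m$ lies in $(\alpha,\beta_n]$. So it does not belong to $t_n$ and is less than $\max t_n$, whence $t_m$ and $t_n$ are incomparable. Thus $t_1,\dots,t_n$ form an antichain and are all large on $V_n$, which is impossible when $n>kL$. This proves the claim.

Properties (a) and (b) pass to subsets of $U'$. So we can apply Lemma \ref{lem_closing} with $\Sigma=\omega_1\setminus A$, taking $b(U,\alpha,k)=\beta$ and letting $G(U,\alpha,k)$ be a small ball inside $U'$. We obtain a limit ordinal $\delta\notin A$ and a point $x\in U_0$ with the following property: for all $\alpha<\delta$ and $k\in\N$, there is $\beta<\delta$ such that (a) and (b) hold for all $f,g\in\partial\varphi(x)$.

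Let $f,g\in\partial\varphi(x)$ and $t\in T_A$. Note that $\delta\notin t$. If $\max t<\delta$, then $f(e_t)=g(e_t)$ by (a). Suppose instead that $\max t>\delta$. As $t$ is closed and omits $\delta$, there is $\alpha<\delta$ such that $t\cap(\alpha,\delta]=\varnothing$. Then (b) yields $f(e_t)=g(e_t)=0$. Hence $f=g$, and $\varphi$ is G\^ateaux differentiable at $x$. Therefore $X$ is a GDS.

For completeness, we include a proof of the known fact that $X$ is not weak Asplund. With $S$ as in \eqref{eqn_S}, define the continuous convex function
\[
\psi(x) \;=\; \max_{u\in P(T_A)}Sx(u).
\]
Let $O_k$, $k\in\N$, be dense open subsets of $X$. We shall find a point of $\bigcap_kO_k$ at which $\psi$ is not G\^ateaux differentiable.

Let $U\subseteq X$ be non-empty and open, $\alpha<\omega_1$ and $k\in\N$. Choose $y\in U\cap O_k$ in the span of $\set{e_s}{s\in F}$, where $F\subseteq T_A$ is finite and contains the root. Let $Sy$ attain its maximum at the path $u$, and let $s_0$ be the greatest element of $F\cap u$. Take $\beta\in A$ greater than $\alpha$ and greater than $\max s$ for all $s\in F$, and put $t=s_0\cup\{\beta\}$. Every path containing $t$ meets $F$ in exactly $F\cap u$, so $Sy$ attains its maximum at all such paths.

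Choose $\eta>0$ such that $y+\eta e_t\in U\cap O_k$. Let $G(U,\alpha,k)$ be an open ball centred at $y+\eta e_t$, of radius less than $\min\{\eta/2,1/(2k)\}$, whose closure lies in $U\cap O_k$. For every $x$ in this ball, $Sx$ attains its maximum only at paths containing $t$. Set $b(U,\alpha,k)=\beta$.

Apply Lemma \ref{lem_closing} with $\Sigma=A$ and $U_0=X$. We obtain a limit ordinal $\delta\in A$ and a point $x\in\bigcap_kO_k$. Being the limit of the centres of the balls $U_n$, the point $x$ lies in the closed linear span of $\set{e_s}{\max s<\delta}$. Let $t_n$ be the element $t$ used to define $U_n$, so that $\alpha_n<\max t_n<\delta$, and let $Sx$ attain its maximum at the path $u$. Then $u$ contains every $t_n$. So the $t_n$ form a chain whose union is closed and unbounded in $\delta$, and
\[
t_\infty \;:=\; \{\delta\}\cup\bigcup_nt_n \;\in\; T_A.
\]
The strict predecessors of $t_\infty$ form the path $v=\set{s\in u}{\max s<\delta}$. The paths $u$, $v$ and $w=v\cup\{t_\infty\}$ contain the same elements $s$ satisfying $\max s<\delta$, so $Sx(v)=Sx(w)=Sx(u)=\psi(x)$. Thus the functionals $z\mapsto Sz(v)$ and $z\mapsto Sz(w)$ both belong to $\partial\psi(x)$. They differ at $e_{t_\infty}$, so $\psi$ is not G\^ateaux differentiable at $x$.
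\end{proof}

Two questions remain. By Theorems \ref{main_thm} and \ref{thm_small}, the least density of a WLD space that is not a GDS lies between $\covM$ and $\cont$, and we have not been able to determine it in ZFC. It would also be interesting to have a topological description of those Corson compact spaces $K$ for which $C(K)$ is a GDS.

\begin{thebibliography}{99}

\bibitem{argyros} S.~A.~Argyros, \emph{Weakly Lindel\"of determined Banach spaces not containing $\ell^1(\N)$}, preprint, arXiv:math/9210210.

\bibitem{am} S.~Argyros and S.~Mercourakis, \emph{On weakly Lindel\"of Banach spaces}, Rocky Mountain J. Math. \textbf{23} (1993), 395--446.

\bibitem{asplund} E.~Asplund, \emph{Fr\'echet differentiability of convex functions}, Acta Math. \textbf{121} (1968), 31--47.

\bibitem{bj} T.~Bartoszy\'nski and H.~Judah, \emph{Set theory. On the structure of the real line}, A~K~Peters, Wellesley, MA, 1995.

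\bibitem{ck} M.~M.~\v{C}oban and P.~S.~Kenderov, \emph{Generic Gateaux differentiability of convex functionals in $C(T)$ and the topological properties of $T$}, Mathematics and mathematical education (Sunny Beach, 1986), Bulgar. Acad. Sci., Sofia, 1986, 141--149.

\bibitem{dfjp} W.~J.~Davis, T.~Figiel, W.~B.~Johnson and A.~Pe\l czy\'nski, \emph{Factoring weakly compact operators}, J. Funct. Anal. \textbf{17} (1974), 311--327.

\bibitem{fabian} M.~Fabian, \emph{G\^ateaux differentiability of convex functions and topology. Weak Asplund spaces}, John Wiley \& Sons, New York, 1997.

\bibitem{kalenda} O.~Kalenda, \emph{Valdivia compact spaces in topology and Banach space theory}, Extracta Math. \textbf{15} (2000), 1--85.

\bibitem{lp} D.~G.~Larman and R.~R.~Phelps, \emph{Gateaux differentiability of convex functions on Banach spaces}, J. London Math. Soc. (2) \textbf{20} (1979), 115--127.

\bibitem{mercourakis} S.~Mercourakis, \emph{On weakly countably determined Banach spaces}, Trans. Amer. Math. Soc. \textbf{300} (1987), 307--327.

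\bibitem{ms} W.~B.~Moors and S.~Somasundaram, \emph{A G\^ateaux differentiability space that is not weak Asplund}, Proc. Amer. Math. Soc. \textbf{134} (2006), 2745--2754.

\bibitem{phelps} R.~R.~Phelps, \emph{Convex functions, monotone operators and differentiability}, 2nd ed., Lecture Notes in Mathematics 1364, Springer, Berlin, 1993.

\bibitem{rosenthal} H.~P.~Rosenthal, \emph{Point-wise compact subsets of the first Baire class}, Amer. J. Math. \textbf{99} (1977), 362--378.

\bibitem{talagrand} M.~Talagrand, \emph{Deux exemples de fonctions convexes}, C. R. Acad. Sci. Paris S\'er. A \textbf{288} (1979), 461--464.

\bibitem{todorcevic:81} S.~Todor\v{c}evi\'c, \emph{Stationary sets, trees and continuums}, Publ. Inst. Math. (Beograd) (N.S.) \textbf{29(43)} (1981), 249--262.

\bibitem{todorcevic:84} S.~Todor\v{c}evi\'c, \emph{Trees and linearly ordered sets}, Handbook of set-theoretic topology, North-Holland, Amsterdam, 1984, 235--293.

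\end{thebibliography}
\end{document}
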